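\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{lem}[Theo]{Lemma}
\newtheorem{prop}[Theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title[The axisymmetric Brinkman--Forchheimer system]
{Global regularity of the critical Brinkman--Forchheimer system for axisymmetric flows with swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global well-posedness of the three-dimensional Navier--Stokes system with cubic damping for all axisymmetric data in $H^1$. The swirl is arbitrary and the damping coefficient may be any positive number. The result persists when the damping is weakened by a logarithm.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

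We are concerned with the global regularity problem for the critical convective Brinkman--Forchheimer system in the whole space,
\begin{equation}\label{cbf}
\left\{\begin{array}{l}
\partial_t u+u\cdot\nabla u-\Delta u+\kappa|u|^2u+\nabla p=0,\qquad (t,x)\in\RR_+\times\RR^3,\\
\dv u=0,\\
u_{|t=0}=u_0.
\end{array}\right.
\end{equation}
The unknowns are the velocity $u$ and the pressure $p$. The cubic term models the resistance of a porous medium. We have scaled the viscosity to one, so that $\kappa>0$ is the product of the physical viscosity and the drag coefficient. This parameter cannot be removed, because \eqref{cbf} is invariant under the Navier--Stokes scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$.

For a damping of the form $\kappa|u|^{\beta-1}u$, global strong solutions were constructed by X.~Cai and Q.~Jiu \cite{CJ} when $\beta\geq\frac72$, and by Z.~Zhang, X.~Wu and M.~Lu \cite{ZWL} when $\beta>3$. At the critical exponent $\beta=3$ the size of $\kappa$ matters. Y.~Zhou \cite{Zhou} treated $\kappa=1$, and K.~Hajduk and J.~Robinson \cite{HR}, working on the torus, reached $\kappa\geq\frac14$. This threshold comes from the inequality
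$$
\Big|\int (u\cdot\nabla u)\cdot\Delta u\,dx\Big|\le\|\Delta u\|_{L^2}^2+\frac14\int|u|^2|\nabla u|^2dx.
$$
For small $\kappa$ the convection can no longer be absorbed in this way, and global regularity is an open problem.

We shall solve this problem for axisymmetric flows, that is, for vector fields of the form
$$
u=u^r(t,r,z)e_r+u^\theta(t,r,z)e_\theta+u^z(t,r,z)e_z,\qquad r=(x_1^2+x_2^2)^{\frac12},
$$
where $(e_r,e_\theta,e_z)$ is the cylindrical frame. Let us first recall what is known in this geometry when $\kappa=0$. The theory rests on the two quantities
$$
\Gamma=ru^\theta,\qquad \Omega=\frac{\partial_zu^r-\partial_ru^z}{r}.
$$
If the swirl $u^\theta$ vanishes, then $\|\Omega(t)\|_{L^2}$ is nonincreasing and the solution is global. This is due to O.~Ladyzhenskaya \cite{La} and to M.~Ukhovskii and V.~Yudovich \cite{UY}. With swirl, $\Gamma$ obeys a maximum principle, but regularity is known only under additional assumptions, such as a rate of vanishing of $\Gamma$ on the axis. H.~Chen, D.~Fang and T.~Zhang \cite{CFZ} assumed $|\Gamma|\lesssim r^\alpha$. The weaker condition $|\Gamma|\le c|\log r|^{-k}$ was shown to suffice for $k=2$ by Z.~Lei and Q.~S.~Zhang \cite{LZ}, for $k=\frac32$ by D.~Wei \cite{Wei}, for $k=\frac54$ by S.~Palasek \cite{Pa} and for $k=\frac14$ by X.~Li, Y.~Liu and P.~Zhang \cite{LLZ}.

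Our first theorem requires no condition on the solution, on the size of the swirl, or on the size of $\kappa$.

\begin{Theo}\label{thm1}
Let $\kappa>0$ and let $u_0\in H^1(\RR^3)$ be axisymmetric and divergence free. Then \eqref{cbf} has a unique global solution
$$
u\in C(\RR_+;H^1)\cap L^2_{\rm loc}(\RR_+;H^2),
$$
and this solution is smooth for $t>0$.
\end{Theo}

The critical scaling is not the limit of the method. Consider the system
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\partial_t u+u\cdot\nabla u-\Delta u+G(|u|^2)u+\nabla p=0,\\
\dv u=0,\qquad u_{|t=0}=u_0,
\end{array}\right.
\qquad G(\sigma)=\frac{\kappa\,\sigma}{\log^a(e+\sigma)}.
\end{equation}
When $a>0$, the damping disappears in the limit of small scales under the Navier--Stokes scaling. It still prevents blow-up.

\begin{Theo}\label{thm2}
Assume that $0\le a<1$ and $\kappa>0$, or that $a=1$ and $\kappa>\frac1{16}$. Then the conclusion of Theorem \ref{thm1} holds for the system \eqref{sys}.
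\end{Theo}

Theorem \ref{thm1} is the case $a=0$, so only Theorem \ref{thm2} has to be proved. We do not treat flows without symmetry. Our bounds degenerate as $\kappa\to0$, and they do not decide the undamped problem.

Let us explain where the difficulty lies. The damping is clearly useful for the swirl. In the case of \eqref{cbf} we have
$$
\partial_t\Gamma+u\cdot\nabla\Gamma-\Delta\Gamma+\frac2r\partial_r\Gamma+\kappa|u|^2\Gamma=0,
$$
and $r^\alpha$ is a supersolution for $\alpha=\frac{8\kappa}{1+4\kappa}$, whatever the velocity is. Indeed, a particle that approaches the axis slowly loses its circulation by diffusion, and a fast one loses it by friction. However, the criteria quoted above cannot be applied, because the damping also enters the equation of $\Omega$, with the same scaling as the viscosity. Even without swirl, the $L^2$ estimate of $\Omega$ contains the new term
$$
\kappa\int\curl u\cdot\curl(|u|^2u)\,\frac{dx}{r^2}.
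$$
Without the weight $r^{-2}$ this integral is nonnegative by monotonicity. With the weight, which is dictated by the transport, the usual integration by parts produces quartic terms as large as the main one.

Our main observation is that the weighted integral is nevertheless coercive. For axisymmetric divergence-free fields without swirl,
\begin{equation}\label{key}
\int\curl u\cdot\curl(|u|^2u)\,\frac{dx}{r^2}\geq c\int\Big(|u|^2\Omega^2+\Big|\frac{u^r}{r}\Big|^4\Big)dx.
\end{equation}
To prove this we write the integrand as a sum of squares plus four divergences. The search for such a decomposition is in the spirit of the systematic integration by parts of A.~J\"ungel and D.~Matthes \cite{JM}. We then couple $\Omega$ with $(u^\theta)^2/r$, a pair used in \cite{LZ} for small swirl. The stretching of the second quantity costs $\int\Gamma^4|u^r/r|^4dx$, and \eqref{key} pays for it in the region where $\Gamma$ is small.

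Section 2 contains the notation and the local theory. Section 3 is devoted to \eqref{key} and to its extension to the logarithmic damping. The a priori estimates are derived in Section 4, and the proof is completed in Section 5.

\section{Preliminaries}

The letters $c$ and $C$ denote positive absolute constants. In integrals of axisymmetric functions we drop the factor $2\pi$ and write $dx=r\,dr\,dz$. We set $H^\infty=\bigcap_nH^n(\RR^3)$.

For $0\le a\le1$ and $y\geq e$, the function $f(y)=\log^{-a}y$ satisfies
\begin{equation}\label{f}
0\le -yf'(y)\le\frac{f(y)}{\log y},\qquad y^2|f''(y)|\le\frac{3f(y)}{\log y}.
\end{equation}
In particular $0\le G'(\sigma)\le\kappa f(e+\sigma)\le\kappa$. Hence every vector field $w\in H^\infty$ satisfies
\begin{equation}\label{mono}
-\int G(|w|^2)w\cdot\Delta w\,dx=\int\Big(G(|w|^2)|\nabla w|^2+\frac12G'(|w|^2)\big|\nabla|w|^2\big|^2\Big)dx\geq0.
\end{equation}
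The local theory is the same as for the Navier--Stokes system.

\begin{prop}\label{local}
Let $u_0\in H^1$ be divergence free. Then \eqref{sys} has a unique maximal solution $u\in C([0,T^*);H^1)\cap L^2_{\rm loc}([0,T^*);H^2)$. It belongs to $C^\infty((0,T^*);H^n)$ for every $n$, and it is axisymmetric if $u_0$ is. If $T^*<\infty$, then $\|u(t)\|_{L^6}$ is unbounded as $t\to T^*$.
\end{prop}

\begin{proof}
The map $F(u)=G(|u|^2)u$ is smooth and satisfies
$$
|F(u)-F(w)|\le C\kappa(|u|^2+|w|^2)|u-w|.
$$
Let $X=C([0,T];H^1)\cap L^2(0,T;H^2)$. By the Sobolev inequalities,
\begin{align*}
\|u\cdot\nabla w\|_{L^2_TL^2}&\le CT^{\frac14}\|u\|_X\|w\|_X,\\
\|F(u)-F(w)\|_{L^2_TL^2}&\le C\kappa T^{\frac12}\big(\|u\|_X^2+\|w\|_X^2\big)\|u-w\|_X.
\end{align*}
The contraction principle gives existence and uniqueness, for a time depending only on $\kappa$ and $\|u_0\|_{H^1}$. Smoothness for $t>0$ follows from the usual parabolic bootstrap, and the symmetry follows from uniqueness. Finally, testing the equation with $-\Delta u$ and using \eqref{mono}, we get
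$$
\frac{d}{dt}\|\nabla u\|_{L^2}^2\le C\|u\|_{L^6}^4\|\nabla u\|_{L^2}^2,
$$
which proves the last assertion.
\end{proof}

For an axisymmetric divergence-free field $u\in H^\infty$ we put
$$
b=u^re_r+u^ze_z,\qquad W=\frac{u^r}{r},\qquad v=\frac{u^\theta}{r}.
$$
With $x_h=(x_1,x_2)$ we have
$$
W=\int_0^1\tau\,(\partial_1u^1+\partial_2u^2)(\tau x_h,z)\,d\tau,\qquad
v=\int_0^1\tau\,(\partial_1u^2-\partial_2u^1)(\tau x_h,z)\,d\tau,
$$
so $W,v\in H^\infty$. The same formulas, applied to $\curl u$ and $\nabla u^z$, show that $\Omega$ and $\partial_ru^z/r$ belong to $H^\infty$. The fields $b$ and $u^\theta e_\theta$ are then in $H^\infty$ as well. This justifies the integrations by parts below, in which there is no contribution from infinity.

For an axisymmetric function $h$ we define
$$
\mathcal Th=W\partial_zh-u^z\frac{\partial_rh}{r},\qquad
\mathcal C[h]=\frac1r\,e_\theta\cdot\curl(hb)=h\,\Omega+\mathcal Th.
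$$
An axisymmetric solution of \eqref{sys} satisfies
\begin{align}
&\mathcal P\Gamma:=\partial_t\Gamma+b\cdot\nabla\Gamma-\Big(\Delta-\frac2r\partial_r\Big)\Gamma+G(|u|^2)\Gamma=0,\label{eqG}\\
&\partial_tv+b\cdot\nabla v-\Big(\Delta+\frac2r\partial_r\Big)v+G(|u|^2)v=-2Wv,\label{eqv}\\
&\partial_t\Omega+b\cdot\nabla\Omega-\Big(\Delta+\frac2r\partial_r\Big)\Omega+\mathcal C[G(|u|^2)]=\partial_z(v^2).\label{eqO}
\end{align}
We shall also need the following consequence of the Biot--Savart law, which we take from H.~Abidi, T.~Hmidi and S.~Keraani \cite[Section 4]{AHK}.

\begin{lem}\label{BS}
Let $b\in H^\infty$ be axisymmetric, divergence free and without swirl. Then
$$
\|W\|_{L^\infty}\le C\|\Omega\|_{L^2}^{\frac12}\|\nabla\Omega\|_{L^2}^{\frac12}.
$$
\end{lem}

\section{Study of the damping term}

In this section time plays no role, and $u\in H^\infty$ is a fixed axisymmetric divergence-free field. We abbreviate
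$$
U=u^z,\quad V=u^r=rW,\quad A=\partial_zW,\quad B=\partial_rW,\quad S=\frac{\partial_rU}{r},\quad N=W^2,
$$
and we set
$$
g=|b|^2=U^2+V^2,\qquad \Lambda=\big(N^2+g\,(A^2+B^2+S^2)\big)^{\frac12}.
$$
The definition of $\Omega$ and the incompressibility read
\begin{equation}\label{inc}
\Omega=A-S,\qquad \partial_zU=-2W-rB.
\end{equation}
Therefore
\begin{equation}\label{dg}
\frac{\partial_rg}{r}=2(US+VB+N),\qquad W\partial_zg=2V^2A-2UVB-4UN.
\end{equation}
In particular, for some absolute constant $C_1$,
\begin{equation}\label{size}
|b||\Omega|\le2\Lambda,\qquad\Big|\frac{\partial_rg}{r}\Big|\le C_1\Lambda,\qquad |W\partial_zg|+|\mathcal Tg|\le C_1|b|\Lambda.
\end{equation}
We begin with a pointwise inequality. It involves the four quantities
\begin{align*}
n_1&=\Big(UA-\frac N2\Big)N,& n_2&=\Big(VB+\frac N2\Big)N,\\
n_3&=V^2(AS+B^2),& n_4&=2USN-U^2(AS+B^2).
\end{align*}

\begin{lem}\label{alg}
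There is an absolute constant $c_0>0$ such that
$$
\Omega\,\mathcal C[g]\geq 2c_0\Lambda^2-\frac52n_1-\frac{19}2n_2-7n_3+2n_4.
$$
\end{lem}

\begin{proof}
From \eqref{inc} and \eqref{dg} we obtain
$$
\Omega\,\mathcal C[g]=(A-S)\Big((U^2+3V^2)A-(3U^2+V^2)S-4UVB-6UN\Big).
$$
We expand, add $7n_3-2n_4$, and split the term $-4UVAB$ as $-5(UA)(VB)+(VA)(UB)$. This gives $\Omega\,\mathcal C[g]+7n_3-2n_4=Q_1+Q_2$, where
\begin{align*}
Q_1&=(UA)^2+7(VB)^2+3(US)^2-5(UA)(VB)-2(UA)(US)\\
&\quad+4(VB)(US)+2(US)N-6(UA)N,\\
Q_2&=3(VA)^2+2(UB)^2+(VS)^2+3(VA)(VS)+(VA)(UB).
\end{align*}
Introduce the variables
$$
X_1=UA-\frac N2,\quad X_2=VB+\frac N2,\quad X_3=US,\quad Y_1=VA,\quad Y_2=UB,\quad Y_3=VS.
$$
Since $n_1=X_1N$ and $n_2=X_2N$, substitution yields
\begin{align*}
Q_1+\frac52n_1+\frac{19}2n_2
&=X_1^2+7X_2^2+3X_3^2-5X_1X_2-2X_1X_3\\
&\quad+4X_2X_3-X_3N+\frac14N^2\\
&=\Big(X_1-\frac52X_2-X_3\Big)^2+\frac34\Big(X_2-\frac23X_3\Big)^2\\
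&\quad+\frac53\Big(X_3-\frac3{10}N\Big)^2+\frac1{10}N^2
\end{align*}
and
$$
Q_2=\Big(Y_3+\frac32Y_1\Big)^2+2\Big(Y_2+\frac14Y_1\Big)^2+\frac58Y_1^2.
$$
The sum of these seven squares is a positive definite quadratic form in the variables $X_j$, $Y_j$, $N$. As $\Lambda^2$ is a quadratic form in the same variables, the lemma follows.
\end{proof}

It turns out that $n_1$, $n_2$, $n_3$ have zero integral and that $n_4$ has a nonnegative integral. This gives \eqref{key}. We prove it directly with a slowly varying weight, the cubic case being that of a constant weight.

\begin{prop}\label{coer}
There is an absolute constant $\delta_0\in(0,\frac14]$ with the following property. Let $m:[0,\infty)\to(0,\infty)$ be smooth and satisfy $0\le-\tau m'(\tau)\le\delta m(\tau)$ for some $\delta\le\delta_0$. Then
$$
\int\Omega\,\mathcal C[g\,m(g)]\,dx\geq c_0\mathcal M,\qquad\text{where}\quad\mathcal M=\int m(g)\Lambda^2dx.
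$$
\end{prop}

\begin{proof}
We have $\mathcal C[g\,m(g)]=m(g)\,\mathcal C[g]+g\,m'(g)\mathcal Tg$. Hence, by \eqref{size},
\begin{equation}\label{c1}
\int\Omega\,\mathcal C[g\,m(g)]\,dx\geq\int m(g)\,\Omega\,\mathcal C[g]\,dx-C\delta\mathcal M.
\end{equation}
We now estimate the integrals of $m(g)n_j$. Note that \eqref{inc} gives
\begin{equation}\label{jac}
\partial_rU\,\partial_zW-\partial_zU\,\partial_rW=r(AS+B^2)+2WB.
\end{equation}

\noindent{\bf (1)} {\it The terms $n_1$, $n_2$, $n_3$.} Using \eqref{inc} and \eqref{jac}, one checks that
\begin{align*}
4r\,n_2&=\partial_r(r^2W^4),\\
3n_1-n_2&=\partial_z(UW^3),\\
r(n_3+2n_1+2n_2)&=\partial_r(r^2UW^2A)-\partial_z(r^2UW^2B).
\end{align*}
We multiply by $m(g)$ and integrate by parts. The radial fluxes vanish on the axis, so
\begin{align*}
4\int m(g)\,n_2\,dx&=-\int m'(g)\,\frac{\partial_rg}{r}\,V^2N\,dx,\\
\int m(g)(3n_1-n_2)\,dx&=-\int m'(g)\,(W\partial_zg)\,UN\,dx,\\
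\int m(g)(n_3+2n_1+2n_2)\,dx&=-\int m'(g)\Big(\frac{\partial_rg}{r}\,UV^2A-(W\partial_zg)\,UVB\Big)dx.
\end{align*}
By \eqref{size}, each integrand on the right is bounded by $Cg|m'(g)|\Lambda^2$. Consequently
\begin{equation}\label{c2}
\Big|\int m(g)\,n_j\,dx\Big|\le C\delta\mathcal M,\qquad j=1,2,3.
\end{equation}

\noindent{\bf (2)} {\it The term $n_4$.} Here we use a weight that depends on $U$ alone. Let $\varphi(s)=s^2m(s^2)$ and $\Phi(s)=\int_0^s\varphi$, and put
$$
\widetilde n_4=\varphi'(U)SN-\varphi(U)(AS+B^2).
$$
It follows from \eqref{jac} that
$$
r\,\widetilde n_4=\partial_r\big(\varphi(U)W^2-\Phi(U)A\big)+\partial_z\big(\Phi(U)B\big).
$$
On the axis $\partial_zU=-2W$, and thus
\begin{align*}
\int\widetilde n_4\,dx&=\int_\RR\big(\Phi(U)\partial_zW-\varphi(U)W^2\big)(0,z)\,dz\\
&=\int_\RR\big(\varphi(U)W^2\big)(0,z)\,dz\geq0.
\end{align*}
Let us compare $\widetilde n_4$ with $m(g)n_4$. Both vanish where $U=0$. Elsewhere set $\xi=|U|/|b|\in(0,1]$. The assumption on $m$ implies
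$$
m(g)\le m(U^2)\le\xi^{-2\delta}m(g).
$$
Since $\delta\le\frac14$, we have $\xi(\xi^{-2\delta}-1)\le2\delta\,\xi^{\frac12}\log\frac1\xi\le C\delta$. Hence
$$
|U|\big(m(U^2)-m(g)\big)+|U|^3|m'(U^2)|\le C\delta\,|b|\,m(g).
$$
This shows that
$$
|\varphi'(U)-2Um(g)|\le C\delta|b|\,m(g),\qquad|\varphi(U)-U^2m(g)|\le C\delta\,g\,m(g).
$$
Therefore $|\widetilde n_4-m(g)n_4|\le C\delta\,m(g)\Lambda^2$, and
\begin{equation}\label{c3}
\int m(g)\,n_4\,dx\geq-C\delta\mathcal M.
\end{equation}

Lemma \ref{alg} together with \eqref{c1}, \eqref{c2} and \eqref{c3} gives the lower bound $(2c_0-C\delta)\mathcal M$. It remains to choose $\delta_0$ small.
\end{proof}

From now on we fix an absolute constant $\delta\in(0,\delta_0]$ with $16C_1^2\delta^2\le c_0/4$, and we take
$$
K=e^{1/\delta},\qquad m(\tau)=\kappa\log^{-a}(K+\tau),\qquad G_1(\tau)=\tau m(\tau).
$$
By \eqref{f}, Proposition \ref{coer} applies to this weight. We next restore the swirl in the damping. The error will be measured by
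$$
D=\int r^2v^2|\nabla v|^2dx.
$$
Since $\int v^4dx=-2\int rv^3\partial_rv\,dx$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{hardy}
\int v^4dx\le4D.
\end{equation}

\begin{prop}\label{full}
There is a constant $C_\kappa$, depending only on $\kappa$, such that
$$
\int\Omega\,\mathcal C[G(|u|^2)]\,dx\geq\frac{c_0}2\mathcal M-C_\kappa\big(D+\|\Omega\|_{L^2}^2\big).
$$
\end{prop}

\begin{proof}
Write $\sigma=|u|^2=g+r^2v^2$ and $H=G(\sigma)-G_1(g)$. Then
\begin{equation}\label{split}
\begin{aligned}
\Omega\,\mathcal C[G(\sigma)]&=\Omega\,\mathcal C[G_1(g)]+H\Omega^2+G'(\sigma)\,\Omega\,\mathcal T(r^2v^2)\\
&\quad+\big(G'(\sigma)-G_1'(g)\big)\,\Omega\,\mathcal Tg.
\end{aligned}
\end{equation}
The integral of the first term is at least $c_0\mathcal M$. The second term is nonnegative, because $G\geq G_1$ and $G_1'\geq m/2$, so that
\begin{equation}\label{H}
H\geq\frac12\int_g^\sigma m(\tau)\,d\tau.
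\end{equation}

For the third term we observe that
$$
0\le G'(\sigma)\le Cm(\sigma)\le C\sqrt{\kappa\,m(g)},\qquad|\mathcal T(r^2v^2)|\le2|b|\big(v^2+r|v||\nabla v|\big).
$$
In view of \eqref{size} and \eqref{hardy}, its integral is bounded in absolute value by $C_\kappa\mathcal M^{\frac12}D^{\frac12}$.

We turn to the last term, which vanishes where $g=0$. By \eqref{f} we have $|G_1''(\tau)|\le5\delta\,m(\tau)/\tau$. Hence the Cauchy--Schwarz inequality and \eqref{H} give
$$
|G_1'(\sigma)-G_1'(g)|\le5\delta\Big(\int_g^\sigma m\,d\tau\Big)^{\frac12}\Big(\int_g^\infty\frac{m}{\tau^2}\,d\tau\Big)^{\frac12}\le8\delta\,\frac{\sqrt{H\,m(g)}}{|b|}.
$$
The mean value theorem and \eqref{f} also give
$$
|b|\,|G'(\sigma)-G_1'(\sigma)|\le\frac{4\kappa K|b|}{e+\sigma}\le C_\kappa\sqrt{m(g)}.
$$
By \eqref{size}, the last term of \eqref{split} is therefore bounded in absolute value by
\begin{align*}
&C_1\sqrt{m(g)}\,\Lambda|\Omega|\big(8\delta\sqrt H+C_\kappa\big)\\
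&\qquad\le H\Omega^2+16C_1^2\delta^2m(g)\Lambda^2+C_\kappa\sqrt{m(g)}\,\Lambda|\Omega|.
\end{align*}
Collecting these bounds and recalling the choice of $\delta$, we find
$$
\int\Omega\,\mathcal C[G(\sigma)]\,dx\geq\frac34c_0\mathcal M-C_\kappa\mathcal M^{\frac12}\big(D^{\frac12}+\|\Omega\|_{L^2}\big).
$$
Young's inequality ends the proof.
\end{proof}

\section{A priori estimates}

We now assume the hypotheses of Theorem \ref{thm2} and denote by $u$ the maximal solution given by Proposition \ref{local}. We fix $0<t_0<T<\infty$ with $T\le T^*$. The letter $C_0$ stands for constants that may depend on $\kappa$, $a$, $T$ and $u(t_0)$, but not on $t\in[t_0,T)$.

\subsection{Weak a priori estimates}

We first control the energy and the circulation. Comparison of $\Gamma$ with a function independent of $z$ has been used for the Navier--Stokes system under one-sided assumptions on $u^r$, see for instance \cite{Zh}. Here the damping takes the place of such an assumption.

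\begin{prop}\label{weak}
We have $\|u(t)\|_{L^2}\le\|u_0\|_{L^2}$. Moreover, there exists $k>\frac14$ such that
$$
|\Gamma(t,r,z)|\le C_0\Big(\log\frac1r\Big)^{-k}\qquad\text{for }t_0\le t<T,\quad0<r\le\frac12,\quad z\in\RR.
$$
\end{prop}

\begin{proof}
The first bound follows by testing \eqref{sys} with $u$. For the second one, choose $k>\frac14$, with $k<4\kappa$ if $a=1$. Let $\ell=\log\frac1r$, and let $\phi(r)$ be a smooth positive function on $(0,\infty)$ equal to $\ell^{-k}$ for $r\le\frac12$ and to $r$ for $r\geq1$.

We claim that $\mathcal P\phi\geq0$ near the axis. Put $X=r|u|$. For $r\le\frac12$, a direct computation gives
$$
\frac{r^2\,\mathcal P\phi}{\phi}\geq\frac k\ell\Big(2-\frac{k+1}{\ell}-X\Big)+\frac{\kappa X^2}{\log^a(e+X^2e^{2\ell})}.
$$
Set
$$
\mu_\ell=\frac{\kappa\,\ell}{k\log^a(e+\ell^2e^{2\ell})}.
$$
As $\ell\to\infty$, this quantity tends to $+\infty$ if $a<1$ and to $\frac{\kappa}{2k}>\frac18$ if $a=1$. Thus for $\ell$ large,
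$$
4\mu_\ell\Big(2-\frac{k+1}\ell\Big)\geq1\qquad\text{and}\qquad\ell\mu_\ell\geq1.
$$
If $X\le\ell$, the first of these conditions gives
$$
\frac{r^2\,\mathcal P\phi}{\phi}\geq\frac k\ell\Big(2-\frac{k+1}\ell-X+\mu_\ell X^2\Big)\geq0.
$$
If $X\geq\ell$, we use that $s\mapsto s\log^{-a}(e+s^2)$ is increasing, and the second condition gives
$$
\frac{r^2\,\mathcal P\phi}{\phi}\geq\frac k\ell\Big(2-\frac{k+1}\ell-X+\ell\mu_\ell X\Big)\geq0.
$$
So the claim holds for $r\le r_1$, with $r_1$ depending only on $\kappa$, $a$ and $k$.

For $r\geq r_1$ we have $\mathcal P\phi/\phi\geq G(|u|^2)-C_0(1+|u|)$, which is bounded from below independently of $u$. Hence there is $\lambda>0$ such that $\Psi=e^{\lambda t}\phi$ satisfies $\mathcal P\Psi>0$ for all $r>0$.

Let $t_0<T'<T$. The ratio $\Gamma/\Psi$ is bounded on $[t_0,T']\times\{r>0\}$, and it tends to zero uniformly as $r\to0$ and as $|x|\to\infty$. Suppose that $\pm\Gamma/\Psi$ attains a positive maximum $M$ at a time larger than $t_0$. At that point the nonnegative function $M\Psi\mp\Gamma$ vanishes, so $\mathcal P(M\Psi\mp\Gamma)\le0$ there. This contradicts \eqref{eqG} and $\mathcal P\Psi>0$. We conclude that
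$$
|\Gamma(t)|\le e^{\lambda(t-t_0)}\|\Gamma(t_0)/\phi\|_{L^\infty}\,\phi\le C_0\,\phi,
$$
with a constant independent of $T'$.
\end{proof}

\subsection{Strong a priori estimates}

We can now close the estimate of $\Omega$, together with that of
$$
\Theta=\frac{(u^\theta)^2}{r}=rv^2.
$$

\begin{prop}\label{strong}
For every $t\in[t_0,T)$,
$$
\|\Omega(t)\|_{L^2}^2+\|\Theta(t)\|_{L^2}^2+\int_{t_0}^t\|\nabla\Omega(\tau)\|_{L^2}^2d\tau\le C_0.
$$
\end{prop}

\begin{proof}
We multiply \eqref{eqO} by $\Omega$ and integrate. The transport term vanishes, and
$$
-\int\frac2r\,\Omega\,\partial_r\Omega\,dx=\int_\RR\Omega^2(t,0,z)\,dz\geq0.
$$
By \eqref{hardy}, the source satisfies
$$
\int\Omega\,\partial_z(v^2)\,dx\le\frac12\|\partial_z\Omega\|_{L^2}^2+2D.
$$
Proposition \ref{full} then yields, with a constant $C_2>0$ depending only on $\kappa$,
\begin{equation}\label{EO}
\frac{d}{dt}\|\Omega\|_{L^2}^2+\|\nabla\Omega\|_{L^2}^2+c_0\mathcal M\le C_2\big(D+\|\Omega\|_{L^2}^2\big).
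\end{equation}

Next we multiply \eqref{eqv} by $4r^2v^3$. Since $r^2(\Delta+\frac2r\partial_r)v=\dv(r^2\nabla v)$ and $b\cdot\nabla r^2=2Wr^2$, we get
\begin{equation}\label{ET}
\frac{d}{dt}\|\Theta\|_{L^2}^2+12D+4\int G(|u|^2)\Theta^2dx=-6\int W\Theta^2dx.
\end{equation}
Let $r_0\in(0,\frac12]$, to be chosen, and split the last integral according to the set
$$
E(t)=\big\{x:\ r\le r_0,\ |u(t,x)|\le r^{-2}\big\}.
$$

On $E(t)$ we use $\Theta^2=\Gamma v^3$ and Young's inequality to write
$$
6|W|\Theta^2\le v^4+C\,\Gamma^4W^4.
$$
On this set $m(g)\geq\kappa/\log(K+r^{-4})$, whereas $\Gamma^4\le C_0(\log\frac1r)^{-4k}$ by Proposition \ref{weak}. As $4k>1$, we may fix $r_0$, independently of $t$, so small that $C\,\Gamma^4\le\frac{c_0}{C_2}m(g)$ on $E(t)$. Since $W^4\le\Lambda^2$, it follows from \eqref{hardy} that
$$
6\int_{E(t)}|W|\Theta^2dx\le4D+\frac{c_0}{C_2}\mathcal M.
$$

Outside $E(t)$ we have either $r>r_0$ or $r^{-1}<|u|^{\frac12}$. Because $G(s^2)/s^{\frac32}\to\infty$ as $s\to\infty$, this implies
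$$
6|W|\le6|u|\max\big(r_0^{-1},|u|^{\frac12}\big)\le4G(|u|^2)+C_0.
$$
Inserting both estimates into \eqref{ET}, we arrive at
$$
\frac{d}{dt}\|\Theta\|_{L^2}^2+8D\le\frac{c_0}{C_2}\mathcal M+C_0\|\Theta\|_{L^2}^2.
$$
We multiply this inequality by $C_2$ and add \eqref{EO}. The terms $\mathcal M$ and $D$ are absorbed, and there remains
$$
\frac{d}{dt}\big(\|\Omega\|_{L^2}^2+C_2\|\Theta\|_{L^2}^2\big)+\|\nabla\Omega\|_{L^2}^2\le C_0\big(\|\Omega\|_{L^2}^2+C_2\|\Theta\|_{L^2}^2\big).
$$
The proposition follows from Gronwall's lemma.
\end{proof}

\section{Proof of the main result}

Uniqueness and smoothness are contained in Proposition \ref{local}, so we only have to show that $T^*=\infty$. Suppose that $T^*<\infty$, and apply the results of Section 4 with $T=T^*$ and $t_0=T^*/2$. Lemma \ref{BS} and Proposition \ref{strong} give
\begin{equation}\label{W}
\int_{t_0}^{T^*}\|W(t)\|_{L^\infty}dt\le C_0.
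\end{equation}

We first bound the swirl. The smooth vector field $w=u^\theta e_\theta$ solves
$$
\partial_tw+b\cdot\nabla w-\Delta w+G(|u|^2)w=-Ww.
$$
We test this equation with $|w|^{q-2}w$ for $q\geq2$ and use \eqref{W}. This gives $\|w(t)\|_{L^q}\le C_0\|w(t_0)\|_{L^q}$, with a constant independent of $q$. Hence
\begin{equation}\label{sw}
\|u^\theta(t)\|_{L^6}+\|u^\theta(t)\|_{L^\infty}\le C_0,\qquad t_0\le t<T^*.
\end{equation}

The meridional part $b$ is divergence free and solves
$$
\partial_tb+b\cdot\nabla b-\Delta b+G(|b|^2)b+\nabla p=R,
$$
where
$$
R=\Theta e_r-\big(G(|u|^2)-G(|b|^2)\big)b.
$$
Since $0\le G'\le\kappa$, Propositions \ref{weak} and \ref{strong} and the bound \eqref{sw} show that
$$
\|R\|_{L^2}\le\|\Theta\|_{L^2}+\kappa\|u^\theta\|_{L^\infty}^2\|b\|_{L^2}\le C_0.
$$
We test the equation of $b$ with $-\Delta b$. The damping has the good sign by \eqref{mono}. As $b$ has no swirl, the convection term reduces to
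$$
-\int(b\cdot\nabla b)\cdot\Delta b\,dx=-\int W|\curl b|^2dx.
$$
Consequently
$$
\frac{d}{dt}\|\nabla b\|_{L^2}^2\le2\|W\|_{L^\infty}\|\nabla b\|_{L^2}^2+\|R\|_{L^2}^2.
$$
By \eqref{W} and Gronwall's lemma, $\|\nabla b(t)\|_{L^2}\le C_0$ on $[t_0,T^*)$. The Sobolev inequality and \eqref{sw} now give
$$
\sup_{t_0\le t<T^*}\|u(t)\|_{L^6}<\infty,
$$
in contradiction with Proposition \ref{local}. Therefore $T^*=\infty$, which proves Theorems \ref{thm2} and \ref{thm1}. \qed

\end{document}
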